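\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newdefinition{rem}{Remark}
\newdefinition{defi}{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\begin{frontmatter}

\title{A short proof of the non integrability of the $n$ body problem on levels of energy and angular momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the planar $n$ body problem with $n\geq 3$ positive masses is not meromorphically integrable on any level $(H,C)=(H_0,C_0)\neq(0,0)$ of the energy and the angular momentum, nor on the hypersurfaces $C^2H=\alpha\neq 0$, $H=0$ and $C=0$. This contains Combot's theorem for equal masses. The monodromy group of the variational equation near an aligned conic orbit is generated by unipotent matrices, and this reduces the question to local exponents and one $2\times 2$ determinant.
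\end{abstract}

\begin{keyword}
Morales-Ramis theory\sep $n$ body problem\sep central configurations\sep unipotent monodromy
\end{keyword}

\end{frontmatter}

\section{Introduction}

The methods of Ziglin \cite{Z} and of Morales and Ramis \cite{MR} prove non integrability in two steps. One finds an explicit complex orbit, and one shows that the monodromy or Galois group of its variational equation is too large. In the $n$ body problem, central configurations provide conic orbits with arbitrary energy and angular momentum, so the work lies in the second step. We will see that very little needs to be known about the group.

\begin{defi}\label{defphase}
Let $m_1,\dots,m_n>0$. For $x,y\in\CC^2$, put $\langle x,y\rangle=x_1y_1+x_2y_2$ and $x\wedge y=x_1y_2-x_2y_1$. The phase space is the complex symplectic manifold
$$\mathcal P=\left\{(q_i,p_i,r_{ij}):\ q_i,p_i\in\CC^2,\ r_{ij}^2=\langle q_i-q_j,q_i-q_j\rangle\neq 0\right\},$$
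with $r_{ij}=r_{ji}$. The energy and the angular momentum are
$$H=\sum_i\frac{\langle p_i,p_i\rangle}{2m_i}-\sum_{i<j}\frac{m_im_j}{r_{ij}},\qquad C=\sum_i q_i\wedge p_i .$$
To fix the center of mass is to replace $\mathcal P$ by its symplectic submanifold $\sum m_iq_i=\sum p_i=0$. In both settings we write $\dim\mathcal P=2N$.
\end{defi}

\begin{defi}[\cite{C1,MPC}]\label{defint}
Let $I_1,\dots,I_k$ be polynomials in $H,C$, and let $\Sigma=\{I_1=\dots=I_k=0\}$. The problem is meromorphically integrable on $\Sigma$ if there are meromorphic functions $F_1,\dots,F_{N-k}$ on $\Sigma$ such that
$$\{H,F_i\}=\{I_j,F_i\}=\{F_i,F_l\}=0\quad\hbox{on }\Sigma\quad\hbox{for all } i,j,l,$$
and $dI_1,\dots,dI_k,dF_1,\dots,dF_{N-k}$ are independent on a dense open subset of $\Sigma$.
\end{defi}

These conditions do not depend on how the $F_i$ are locally extended outside $\Sigma$. The $F_i$ may involve the mutual distances, and in particular the potential. Our aim is the following statement.

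\begin{thm}\label{main}
Let $n\geq 3$ and $m_1,\dots,m_n>0$. Whether or not the center of mass is fixed, the planar $n$ body problem is not meromorphically integrable on any of the following sets:
\begin{itemize}
\item the levels $(H,C)=(H_0,C_0)$ with $(H_0,C_0)\in\CC^2\setminus\{(0,0)\}$;
\item the hypersurfaces $C^2H=\alpha$ with $\alpha\in\CC^*$;
\item the hypersurface $H=0$ and the hypersurface $C=0$.
\end{itemize}
\end{thm}

For equal masses, this is the main theorem of Combot \cite{C1}. He decouples a scalar equation near the regular polygon by a trigonometric computation. He then determines the Galois group of this Heun equation and of its confluences, using logarithmic terms in Frobenius expansions, the cases of Kovacic's algorithm and hypergeometric solutions. Maciejewski, Przybylska and Combot \cite{MPC} treat arbitrary masses, for rational integrals on the levels $(H_0,C_0)$. They use an aligned configuration and split the resulting systems of dimension four into systems of dimension two, whose Galois groups they study algorithmically. For $C=0$ they rely on \cite{C2}.

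What is new here is thus the proof. We keep the orbits of \cite{MPC}, including the non real one which replaces the circular orbit, and the same form of the variational equation (see also \cite{ZL}). For the parabolic Lagrange orbit of three bodies, Tsygvintsev \cite{T} exploited two unipotent monodromy generators whose product is not unipotent. Our observation is that unipotent generators exist on every level other than $(0,0)$. Integrability then forces the whole group to be abelian and unipotent. On the special levels one local exponent contradicts this. On the others it yields a Laurent polynomial solution with at most five terms, which is excluded in a few lines.

We compute no logarithmic term and no Galois group, we do not factor the system, and we use neither Kovacic's algorithm nor Kimura's table. In return, we do not recover the finer information on Galois groups given in \cite{C1,MPC}. Apart from textbook facts, the only result we quote is Ziglin's lemma. Section~\ref{sectable} contains the new argument, Section~\ref{seclevel} adapts the usual integrability criterion to a level, and Section~\ref{secappl} applies both to the $n$ body problem.

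\section{Table of exponents}\label{sectable}

Let $(E,K)\in\CC^2\setminus\{(0,0)\}$; these will be the energy and the angular momentum of a Kepler orbit. Let $\nu>1$ be real. With $'=d/d\tau$, we study the system
\begin{equation}\label{VE}
\rho\,(u''+2KJu')=Du,\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
D=\begin{pmatrix}1+2\nu&0\\0&1-\nu\end{pmatrix},
\end{equation}
where $u\in\CC^2$ and
\begin{align*}
\rho&=\tfrac12\tau^2-E &&\hbox{if } K=0,\\
\rho&=K^{-2}\left(1+\zeta+b\,\zeta^{-1}\right),\quad \zeta=e^{iK\tau},\quad b=\tfrac14(1+2EK^2) &&\hbox{if } K\neq0.
\end{align*}
In both cases
\begin{equation}\label{binet}
\rho''+K^2\rho=1,\qquad \rho'^2+K^2\rho^2-2\rho=2E.
\end{equation}
We regard \eqref{VE} as a system on the punctured sphere
$$\Gamma=\{\tau\in\CC:\rho\neq0\}\ \hbox{ if } K=0,\qquad \Gamma=\{\zeta\in\CC^*:\rho\neq 0\}\ \hbox{ if } K\neq 0.$$

Recall the local theory of a system $x\,dY/dx=A(x)Y$ with $A$ holomorphic at $0$ \cite[\S16]{IY}. Its exponents are the eigenvalues $s$ of $A(0)$, and the eigenvalues of its local monodromy are the numbers $e^{2\pi is}$. So the local monodromy is unipotent exactly when all the exponents are integers. A non zero single valued solution is meromorphic at $0$, and its order is an exponent. The same applies at $x=\infty$, where we also write the leading behavior as $x^s$.

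\begin{thm}\label{thmgroup}
The monodromy group $\mathcal G$ of \eqref{VE} on $\Gamma$ has no abelian subgroup of finite index.
\end{thm}

\begin{proof}
We first list the exponents. Near a zero $\tau_0$ of $\rho$, take $x=\tau-\tau_0$ and $Y=(u,xu')$. Then
$$xY'=\begin{pmatrix}0&\mathrm{Id}\\ x^2D/\rho&\ \mathrm{Id}-2KxJ\end{pmatrix}Y,$$
so $s$ is an exponent when $s(s-1)$ is an eigenvalue of $\lim x^2D/\rho$. At a simple zero, the exponents are $0$ and $1$. At a double zero we have $\rho\sim x^2/2$ by \eqref{binet}, so the roots of
\begin{equation}\label{bad}
s(s-1)=2(1-\nu)
\end{equation}
are exponents. They are not integers, since $2(1-\nu)<0$. For $K=0$, the same computation with $x=\tau$ gives \eqref{bad} at $\tau=\infty$.

For $K\neq0$, put $\partial=\zeta\,d/d\zeta$ and $\Lambda(s)=-s^2\,\mathrm{Id}+2isJ$. Then \eqref{VE} reads
\begin{equation}\label{VEzeta}
\left(1+\zeta+b\,\zeta^{-1}\right)\Lambda(\partial)u=Du,
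\end{equation}
and we take $Y=(u,\partial u)$. The scalar factor has a pole at $\zeta=\infty$, and also at $\zeta=0$ if $b\neq0$. At these points the exponents are the roots $0,\pm2$ of $\det\Lambda(s)=s^2(s^2-4)$. If $b=0$, the exponents at $\zeta=0$ are the roots of
$$\chi(s)=\det(\Lambda(s)-D)=(s^2+1+2\nu)(s^2+1-\nu)-4s^2 .$$
As a polynomial in $s^2$, $\chi$ is monic with negative constant term, so it has a negative root. Hence one of these exponents is not real. All the punctures are accounted for in the following table.

\begin{center}
\begin{tabular}{|c|c|c|}\hline
Case&Unipotent monodromy at&Not unipotent at\\\hline
$K\neq0,\ b\notin\{0,\frac14\}$&$\zeta=0,\infty$, two simple zeros of $\rho$&none\\\hline
$K\neq0,\ b=0$&$\zeta=-1,\infty$&$\zeta=0$\\\hline
$K\neq0,\ b=\frac14$&$\zeta=0,\infty$&$\zeta=-\frac12$\\\hline
$K=0$&$\tau=\pm\sqrt{2E}$&$\tau=\infty$\\\hline
\end{tabular}
\end{center}

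The fundamental group of a punctured sphere is generated by loops around all the punctures but one. So in every case \emph{$\mathcal G$ is generated by unipotent matrices} $U_j$.

Suppose that $\mathcal G$ has an abelian subgroup of finite index. Then the powers $U_j^m$ commute for some $m\geq1$. Being unipotent, $U_j=\exp(\frac1m\log U_j^m)$ is a polynomial in $U_j^m$, so the $U_j$ themselves commute. They are therefore simultaneously triangular. Thus every element of $\mathcal G$ is unipotent, and $\mathcal G$ fixes a non zero vector. The first fact rules out the last three rows of the table.

In the first row, the fixed vector is a solution $u\neq0$ which is single valued on $\Gamma$. In view of the exponents, $u$ is holomorphic at the zeros of $\rho$ and has poles of order at most $2$ at $0$ and $\infty$. Hence
$$u=\sum_{j=-2}^{2}u_j\zeta^j,\qquad f:=\Lambda(\partial)u=\sum_{j=-2}^2\Lambda(j)u_j\zeta^j .$$
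Since $b\neq0$, the terms of degree $\pm3$ in \eqref{VEzeta} show that $f$ has no term of degree $\pm2$. It has no constant term either, because $\Lambda(0)=0$. The terms of degree $\pm1$ in \eqref{VEzeta} now give $\Lambda(\pm1)u_{\pm1}=Du_{\pm1}$. But
$$\det(\Lambda(\pm1)-D)=\chi(\pm1)=2\nu(1-\nu)\neq0 .$$
So $u_{\pm1}=0$, then $f=0$, and then $Du=0$. As $D$ is invertible, $u=0$, which is a contradiction.
\end{proof}

\section{Algebraic potentials on a level}\label{seclevel}

The potential is holomorphic on $\mathcal P$, so its algebraic nature causes no difficulty; this device comes from \cite{C3}. However, our first integrals exist only on $\Sigma$. We therefore check that the argument of Morales and Ramis \cite{MR,M} still works after a local reduction.

For a non zero meromorphic germ $F$ at $0\in\CC^d$, let $F^\circ$ be the quotient of the lowest homogeneous parts of its numerator and denominator. Ziglin's lemma \cite{Z,M} states that if $F_1,\dots,F_m$ are functionally independent meromorphic germs, then there are polynomials $P_1,\dots,P_m$ such that the $m$ rational functions $P_i(F_1,\dots,F_m)^\circ$ are algebraically independent.

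\begin{thm}\label{thmcrit}
Suppose the problem is meromorphically integrable on $\Sigma$. Consider an orbit in $\Sigma$, parametrized by a Riemann surface $\Gamma$, with a base point $a$ at which $dI_1,\dots,dI_k$ are independent. Let $W\subset T_a\Sigma$ be a symplectic subspace of $T_a\mathcal P$, invariant under the monodromy of the variational equation. Then the monodromy group restricted to $W$ has an abelian subgroup of finite index.
\end{thm}

\begin{proof}
Following the flow of $H$ along a loop of $\Gamma$ gives a symplectic germ $\varphi:(\mathcal P,a)\to(\mathcal P,a)$, whose differential is the monodromy of this loop. It preserves the $I_j$ and, on $\Sigma$, the $F_i$.

The $I_j$ commute and are independent at $a$. So there are canonical coordinates $(x,y)$ centered at $a$ with $y_j=I_j$ for $j\leq k$. Put $w=(x_j,y_j)_{j>k}$. Since $\{I_j,F_i\}=0$ on $\Sigma$, the $F_i$ are meromorphic germs in $w$ alone. They are independent and in involution. The germ $\varphi$ preserves the Hamiltonian fields of the $I_j$, that is the fields $\partial/\partial x_j$ for $j\leq k$, so it induces a symplectic germ in $w$. The linear part of this germ is the action of the monodromy on
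$$T=T_a\Sigma/(T_a\Sigma)^\perp,\qquad \dim T=2(N-k),$$
where $\perp$ denotes the symplectic orthogonal.

Ziglin's lemma gives $N-k$ independent rational functions $f_i=P_i(F)^\circ$ on $T$. Taking lowest order terms in the invariance and involution relations, we see that the $f_i$ are invariant under the monodromy and in involution. Let $G\subset Sp(T)$ be the algebraic group of the maps which preserve every $f_i$. Its Lie algebra consists of the Hamiltonian fields $X_Q$ of the quadratic forms $Q$ with $\{Q,f_i\}=0$ for all $i$. At a generic point, all these fields lie in $\bigcap_i\ker df_i$, which is Lagrangian. So any two such forms Poisson commute, and the identity component of $G$ is abelian. It has finite index in $G$, and $G$ contains the monodromy group acting on $T$.

Finally, $W\cap(T_a\Sigma)^\perp\subset W\cap W^\perp=0$, so $W$ embeds in $T$ as an invariant subspace.
\end{proof}

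\section{Application to the $n$ body problem}\label{secappl}

\subsection{An aligned central configuration}

On $\mathbb R^n$ we use the scalar product $(x,y)=\sum m_ix_iy_i$. We write $\mathbf 1=(1,\dots,1)$ and $M=\sum m_i$. Given $c_1<\dots<c_n$, put $d_{ij}=|c_i-c_j|$ and
$$(Lx)_i=\sum_{j\neq i}m_j\frac{x_i-x_j}{d_{ij}^3}.$$
The operator $L$ is symmetric, with $L\mathbf 1=0$ and $(Lx,x)=\sum_{i<j}m_im_j(x_i-x_j)^2/d_{ij}^3$. The next statement is a weak form of results of Moulton \cite{Mo} and Conley (see \cite{P}), and it has a direct proof.

\begin{thm}\label{thmcc}
For $n\geq3$, there are $c_1<\dots<c_n$, a vector $v\in\mathbb R^n\setminus\{0\}$ and a number $\nu>1$ such that
$$Lc=c,\qquad Lv=\nu v,\qquad (c,\mathbf 1)=(v,\mathbf 1)=(v,c)=0 .$$
\end{thm}

\begin{proof}
On the cone $c_1<\dots<c_n$, the function $\sum_{i<j}m_im_j/d_{ij}+\frac12(c,c)$ tends to $+\infty$ at the boundary and at infinity. At a minimum we have $Lc=c$, and hence $(c,\mathbf 1)=0$. Put $d_j=d_{1j}$ and $\delta=M^{1/3}$. With sums over $j\geq2$, these two relations give
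$$\sum m_jd_j^{-2}=-c_1=\delta^{-3}\sum m_jd_j .$$
Therefore
$$\delta\sum m_j\left(d_j^{-3}-\delta^{-3}\right)=\sum m_j(\delta-d_j)\left(d_j^{-3}-\delta^{-3}\right)>0 .$$
Indeed, the terms on the right are non negative, there are at least two of them, and at most one vanishes because the $d_j$ are distinct. For $x=(1,0,\dots,0)-\frac{m_1}{M}\mathbf 1$, this says
$$(Lx,x)=m_1\sum m_jd_j^{-3}>m_1\frac{M-m_1}{M}=(x,x).$$
So $L$ has an eigenvalue $\nu>1$. A corresponding eigenvector $v$ is orthogonal to $\mathbf 1$ and $c$, whose eigenvalues are $0$ and $1$.
\end{proof}

\subsection{The variational equation near a conic orbit}

We fix such $c,v,\nu$, and put $\kappa=(c,c)=(Lc,c)=\sum_{i<j}m_im_j/d_{ij}>0$.

\begin{thm}\label{thmorbit}
For every $(E,K)\neq(0,0)$, the surface $\Gamma$ of Section~\ref{sectable} parametrizes an orbit with center of mass at $0$ and $(H,C)=(\kappa E,\kappa K)$. At a generic point $a$ of this orbit, $dH$ and $dC$ are independent, and $\ker dH\cap\ker dC$ contains an invariant symplectic subspace $W$ on which the monodromy group is that of \eqref{VE}.
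\end{thm}

\begin{proof}
Let $R=\exp(K\tau J)$, a rotation matrix which is single valued on $\Gamma$. Define the time by $dt=\rho^{-2}d\tau$. For any vector function $y$, the first two time derivatives of $y/\rho$ are $\rho y'-\rho'y$ and $\rho^2(\rho y''-\rho''y)$. Taking $y=Ru$ and using \eqref{binet}, we get
\begin{equation}\label{acc}
\frac{d^2}{dt^2}\left(\rho^{-1}Ru\right)=\rho^2R\left(\rho\,(u''+2KJu')-u\right).
\end{equation}
Let $e_1,e_2$ be the standard basis of $\CC^2$, and let $z=\rho^{-1}Re_1$. Then $\dot z=R(-\rho'e_1+K\rho e_2)$, and \eqref{acc} and \eqref{binet} give
$$\ddot z=-\rho^3z,\qquad \tfrac12\langle\dot z,\dot z\rangle-\rho=E,\qquad z\wedge\dot z=K.$$
Since $Lc=c$, the formulas
$$q_i=c_iz,\qquad p_i=m_ic_i\dot z,\qquad r_{ij}=d_{ij}/\rho$$
define a solution of Newton's equations $\ddot q_i=-\sum_{j\neq i}m_j(q_i-q_j)/r_{ij}^3$. It is single valued on $\Gamma$, and $(H,C)=(\kappa E,\kappa K)$. Choose $a$ on it with $\rho'\neq0$. The Hamiltonian field of $C$ is non zero at $a$ and preserves $r_{12}$, whereas that of $H$ changes $r_{12}$. So $dH$ and $dC$ are independent at $a$.

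Let $W$ be the space of variations $\delta q_i=v_i\xi$, $\delta p_i=m_iv_i\eta$, with $\xi,\eta\in\CC^2$. It is symplectic because $(v,v)\neq0$. It leaves the center of mass fixed because $(v,\mathbf 1)=0$. On $W$ we have
$$dH=(v,c)\left(\langle\dot z,\eta\rangle-\langle\ddot z,\xi\rangle\right)=0,\qquad dC=(v,c)\left(\xi\wedge\dot z+z\wedge\eta\right)=0 .$$
The variation of $-(q_i-q_j)/r_{ij}^3$ is
$$\frac{v_i-v_j}{d_{ij}^3}\,\rho^3\left(3\langle Re_1,\xi\rangle Re_1-\xi\right).$$
Since $Lv=\nu v$, the variational equation preserves $W$, and on $W$ it reads
$$\dot\xi=\eta,\qquad \ddot\xi=\nu\rho^3R\,\diag(2,-1)\,R^{-1}\xi .$$
By \eqref{acc}, the substitution $\xi=\rho^{-1}Ru$ turns this into \eqref{VE}. The substitution is invertible and single valued on $\Gamma$, so it does not change the monodromy group.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
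Each set $\Sigma$ of the statement contains one of the orbits of Theorem~\ref{thmorbit}. For the level $(H_0,C_0)$, take $(E,K)=(H_0/\kappa,C_0/\kappa)$. For $C^2H=\alpha$, $H=0$ and $C=0$, take respectively $(E,K)=(\alpha/\kappa^3,1)$, $(0,1)$ and $(1,0)$. The equations of $\Sigma$ have independent differentials at $a$, because $dH$ and $dC$ are independent there and $C\neq0$ on $C^2H=\alpha$. Moreover $W\subset T_a\Sigma$.

If the problem were meromorphically integrable on $\Sigma$, Theorem~\ref{thmcrit} would give an abelian subgroup of finite index in the monodromy group of \eqref{VE}. This contradicts Theorem~\ref{thmgroup}.
\end{proof}

\begin{rem}
When the center of mass is free, as in \cite{C1}, the third row of the table is enough. Take $(E,K)=(0,1)$. The form $dt=-i\zeta(\zeta+\frac12)^{-4}d\zeta$ has no residue, so $t$ is single valued on $\Gamma$. Adding $A+Bt$ to every $q_i$, with $A,B\in\CC^2$, gives another orbit parametrized by $\Gamma$, with the same variational equation. The space $W$ still lies in $\ker dH\cap\ker dC$, since $(v,\mathbf 1)=0$, and $dH,dC$ remain independent for the same reason as before. On this orbit
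$$H=\tfrac12M\langle B,B\rangle,\qquad C=\kappa+M\,A\wedge B ,$$
and these take every pair of complex values (for $H=0$, choose $B\neq0$ with $\langle B,B\rangle=0$). So in this setting the level $(0,0)$ is not integrable either.

With the center of mass fixed, we prove nothing about the level $H=C=0$. There the two zeros of $\rho=\frac12\tau^2-E$ merge, $\Gamma$ becomes $\CC^*$, and the monodromy group is cyclic.
\end{rem}

\end{document}
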